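\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\bm}{\mathbf m}
\newcommand{\rA}{\mathrm A}
\newcommand{\rB}{\mathrm B}

\title{The sharp constant in the Ramsey theorem for ordered hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_r(n)$ be the largest $m$ such that every ordered $r$-uniform matching with $n$ edges contains $m$ edges, any two of which interleave in the same way. Anastos, Jin, Kwan and Sudakov showed that $L_r(n)\le\lceil n^{1/(2^r-1)}\rceil$, and Sauermann and Zakharov proved that this exponent is correct. We determine $L_r(n)$ to within one for all $r$ and $n$: it equals $\lceil (n/(r-1)!)^{1/(2^r-1)}\rceil$ or the next integer, and it takes the smaller value for all $n$ outside a set of density zero. We also find its exact value for $r=3$ and $r=4$, show that the larger value occurs infinitely often for every $r\ge4$, and solve the off-diagonal problem asymptotically.
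\end{abstract}

\maketitle

\section{Introduction}

Two disjoint pairs of points on a line can lie side by side, cross, or nest. Among any $m^3+1$ disjoint pairs there are $m+1$ which all relate to each other in the same one of these three ways, and $m^3$ pairs do not suffice \cite{HJW,DGR1}. This is the analogue for ordered matchings of the Erd\H os--Szekeres theorem \cite{ES} on monotone subsequences.

Dudek, Grytczuk and Ruci\'nski \cite{DGR1,DGR2} raised the same question for disjoint $r$-tuples. Its order of magnitude is now known, through the work of Anastos, Jin, Kwan and Sudakov \cite{AJKS} and of Sauermann and Zakharov \cite{SZ}. In this paper we find the leading constant. Neither the known construction nor the known bound turns out to be asymptotically optimal when $r\ge3$.

\subsection{Ordered hypergraph matchings: basic notions}
We follow the terminology of \cite{DGR2,AJKS}.

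\begin{definition}
An \emph{$r$-matching} is a finite family of disjoint $r$-element subsets of $\mathbb R$, called \emph{edges}, considered up to order-isomorphism. Its \emph{size} is the number of edges. An \emph{$r$-pattern} is an $r$-matching of size two, written as a word in the letters $\rA,\rB$ (one letter for each edge). A \emph{$P$-clique} is a matching in which any two edges form the pattern $P$. We write $L_P(M)$ for the size of the largest $P$-clique in $M$, and put $L(M)=\max_PL_P(M)$.
\end{definition}

\begin{definition}
A pattern is \emph{collectable} if its word is a concatenation of \emph{blocks} of the form $\rA^t\rB^t$ or $\rB^t\rA^t$. For $S\subseteq[r-1]$, let $\cP_S$ be the set of collectable $r$-patterns whose blocks end exactly at the positions $2j$ with $j\in S\cup\{r\}$. Thus $|\cP_S|=2^{|S|}$.
\end{definition}

For example, $\rA\rA\rB\rB|\rB\rA|\rA\rB$ lies in $\cP_{\{2,3\}}$, while $\rA\rA\rB\rA\rB\rB$ is not collectable. We use the following fact from \cite[Proposition~2.1]{DGR2}: if $P$ is not collectable, then every $P$-clique has size at most two.

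\subsection{Ramsey-type results}
\begin{definition}
Let $L_r(n)$ be the minimum of $L(M)$ over all $r$-matchings of size $n$. Let $F_r(m)$ be the maximum size of an $r$-matching with $L(M)\le m$.
\end{definition}

So $L_r(n)\le m$ if and only if $n\le F_r(m)$. Clearly $F_r(1)=1$. Improving on \cite{DGR2}, Anastos, Jin, Kwan and Sudakov \cite{AJKS} proved that
\[
\frac1{r-1}\,n^{1/((r+1)2^{r-2})}\le L_r(n)\le\lceil n^{1/(2^r-1)}\rceil,
\]
and that the upper bound has the right order for $r\le4$. They asked for the exact value of $L_r(n)$, or at least for its asymptotics, even in these small cases. Sauermann and Zakharov \cite{SZ} then showed that the upper bound has the right order for every $r$. In terms of $F_r$, the best previous bounds that we know of are
\begin{equation}\label{eq:old}
m^{2^r-1}\le F_r(m)\le 2^{r-1}(r-1)!\,m^{2^r-1}.
\end{equation}
Our main result determines $L_r(n)$ up to an additive error of one.

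\begin{theorem}\label{thm:main}
For all $r,m\ge2$ we have
\begin{equation}\label{eq:main}
\Big(1-\frac1{m^2}\Big)(r-1)!\,m^{2^r-1}\le F_r(m)\le(r-1)!\,m^{2^r-1}.
\end{equation}
Consequently, for all $r\ge2$ and $n\ge1$,
\[
\ell\le L_r(n)\le\ell+1,\qquad\text{where }\ \ell=\bigg\lceil\Big(\frac n{(r-1)!}\Big)^{1/(2^r-1)}\bigg\rceil.
\]
For each $r$, we have $L_r(n)=\ell$ for all $n$ outside a set of density zero.
\end{theorem}

For the first two open uniformities we have exact answers.

\begin{theorem}\label{thm:exact}
For all $m\ge2$ we have $F_3(m)=2m^7$ and $F_4(m)=6m^{15}-m^{13}$. In particular, $L_3(n)=\lceil(n/2)^{1/7}\rceil$ for all $n\ge3$.
\end{theorem}

One might hope that the upper bound in \eqref{eq:main} is always attained. This fails for every $r\ge4$, and to first order the relative deficit does not depend on $r$.

\begin{theorem}\label{thm:second}
For all $r\ge4$ and $m\ge2$ we have
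\[
\bigg|\frac{F_r(m)}{(r-1)!\,m^{2^r-1}}-\Big(1-\frac1{6m^2}\Big)\bigg|\le\frac2{m^4}.
\]
\end{theorem}

So for $r\ge4$ both values in Theorem~\ref{thm:main} occur infinitely often: we have $L_r(n)=\ell+1$ when $n=(r-1)!\,\ell^{2^r-1}$ and $\ell\ge4$.

\subsection{Off-diagonal results}
Let $\bm=(m_P)$ assign a positive integer to each collectable $r$-pattern. Call an $r$-matching $M$ \emph{admissible} if $L_P(M)\le m_P$ for all collectable $P$. Put
\[
\mu(S)=\prod_{P\in\cP_S}m_P,\qquad
\Sigma(\bm)=\sum_{\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_{r-1}=[r-1]}\mu(S_0)\mu(S_1)\cdots\mu(S_{r-1}).
\]
This sum has $(r-1)!$ terms. Sauermann and Zakharov \cite[Theorems~1.2 and~1.3]{SZ} proved that the maximum size of an admissible matching lies between the largest term and $2^{r-1}\Sigma(\bm)$. We show that the factor $2^{r-1}$ can be removed, and that all the terms can be nearly realised at once.

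\begin{theorem}\label{thm:off}
Let $r,m\ge2$ and suppose that $m_P\ge m$ for every collectable $r$-pattern $P$. Then the maximum size of an admissible $r$-matching lies between $(1-m^{-2})\Sigma(\bm)$ and $\Sigma(\bm)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:off}]
Put $N=2^r-1$. If every $m_P$ equals $m\ge2$, then $M$ is admissible if and only if $L(M)\le m$, and $\Sigma(\bm)=(r-1)!\,m^N$. This gives \eqref{eq:main}.

If $\ell\ge2$ then $n>(r-1)!\,(\ell-1)^N\ge F_r(\ell-1)$, so $L_r(n)\ge\ell$. Also $F_r(\ell+1)\ge(r-1)!\,\ell(\ell+1)^{N-1}\ge n$, so $L_r(n)\le\ell+1$. Finally, $L_r(n)=\ell$ unless $n>(1-\ell^{-2})(r-1)!\,\ell^N$. For each $\ell$ this excludes $O_r(\ell^{N-2})$ values of $n$, so there are $O_r(x^{1-1/N})$ exceptions up to $x$.
\end{proof}

We prove the lower bounds on $L_r(n)$ in Section~\ref{sec:lower}, and give the constructions in Section~\ref{sec:upper}. We take from \cite{SZ} the plan of passing to sub-matchings that are separated at more and more positions. The new points in Section~\ref{sec:lower} are that each such step can be made almost lossless, and that nested patterns force a saving which pays for the remaining loss. The constructions combine the blow-ups of \cite{DGR2,AJKS,SZ} with two further operations, one of which uses non-collectable patterns.

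\subsection{Further directions}
We do not determine $F_r(m)$ exactly for $r\ge5$. Is it a polynomial in $m$ for large $m$? It would also be interesting to know whether the bound $\Sigma(\bm)$ in Theorem~\ref{thm:off} remains valid when some of the $m_P$ equal $1$. For $r\le5$ it does, by Lemmas~\ref{lem:gh} and~\ref{lem:helly}, since a subset of $[4]$ has at most two zones in the sense of Definition~\ref{def:split}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $S+j=S\cup\{j\}$. The condition $j\notin S$ always means $j\in[r-1]\setminus S$. The vertices of an edge $e$ are $e[1]<\dots<e[r]$. Unless stated otherwise, $\bm$ is an arbitrary vector of positive integers.

\section{Preliminaries}

\subsection{Split matchings and clusters}
The \emph{$j$-th gap} of an edge $e$ is the half-open interval $I_j(e)=[e[j],e[j+1])$. For $X\subseteq[r-1]$ we put $I_X(e)=\bigcup_{j\in X}I_j(e)$. The \emph{$S$-pieces} of $e$ are the $|S|+1$ closed intervals (possibly single points) left from $[e[1],e[r]]$ after removing the interiors of the gaps $I_j(e)$ with $j\in S$.

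\begin{definition}\label{def:split}
Let $S\subseteq[r-1]$.
\begin{itemize}
\item A matching is \emph{$S$-split} if, for each $j\in S$, the $j$-th gaps of its edges pairwise intersect.
\item The \emph{zones} of $S$ are the maximal sets of consecutive integers in $[r-1]\setminus S$. Two edges $e,f$ \emph{meet in} a zone $X$ if $I_X(e)\cap I_X(f)\ne\emptyset$.
\item An \emph{$S$-cluster} is an $S$-split matching in which any two distinct edges meet in some zone.
\end{itemize}
\end{definition}

Split matchings are called $\lambda$-partite in \cite{SZ}. In an $S$-split matching, Helly's theorem gives for each $j\in S$ a point, not a vertex, common to all $j$-th gaps. These points cut $\mathbb R$ into $|S|+1$ \emph{regions}, each containing one $S$-piece of every edge. For a zone $X$, the interval $I_X(e)$ is one of these pieces without its right endpoint. The pieces which do not arise in this way are single vertices.

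\begin{definition}
Let $j$ lie in the zone $X$ of $S$. In an $S$-split matching, $e$ \emph{$j$-covers} $f$ if $I_X(f)\subseteq I_j(e)$ and the edges $e\ne f$ meet in no other zone. Let $\cN_{S,j}$ be the set of patterns in $\cP_{S+j}$ in which the two blocks on either side of position $2j$ begin with different letters. Thus $|\cN_{S,j}|=2^{|S|}$.
\end{definition}

\begin{lemma}\label{lem:basic}
The following hold in any $S$-split matching.
\begin{enumerate}
\item[(i)] Every collectable pattern that occurs lies in $\cP_T$ for some $T\supseteq S$.
\item[(ii)] Two edges form a pattern in $\cP_S$ if and only if they meet in no zone. For $P\in\cP_S$, the relation ``$e[1]<f[1]$ and $e,f$ form $P$'' is transitive.
\item[(iii)] For $j\notin S$, two edges form a pattern in $\cN_{S,j}$ if and only if one $j$-covers the other. For $P\in\cN_{S,j}$, the relation ``$e$ $j$-covers $f$ and $e,f$ form $P$'' is transitive.
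\end{enumerate}
\end{lemma}

\begin{proof}
The $j$-th gaps of two edges intersect exactly when the first $2j$ letters of their word contain equally many $\rA$s and $\rB$s. In a collectable pattern this happens only at the ends of blocks, which gives (i).

Two edges form a pattern in $\cP_S$ exactly when their pieces are disjoint in every region. The pattern then records which piece comes first in each region, and this gives (ii).

Finally, $e$ $j$-covers $f$ exactly when the pieces are disjoint in all regions but that of $j$, where the word (with $\rA$ for $e$) has the form $\rA^p\rB^p|\rB^q\rA^q$ with the division at position $2j$. The pattern then records which piece comes first in each of the other regions. Since containment is transitive, (iii) follows.
\end{proof}

\begin{lemma}\label{lem:join}
Let $W$ be $S$-split. Suppose that either $P\in\cP_S$ and $U$ is $S$-split, or $P\in\cN_{S,j}$ and $U$ is $(S+j)$-split. Then $U$ and $W$ can be interleaved so that $U\cup W$ is $S$-split and every $e\in U$ forms $P$ with every $f\in W$. This \emph{$P$-join} satisfies $L_P(U\cup W)\le L_P(U)+L_P(W)$, and $L_Q(U\cup W)=\max(L_Q(U),L_Q(W))$ for $Q\ne P$.
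\end{lemma}

\begin{proof}
Merge the matchings region by region. In each region put all vertices of $U$ before or after all vertices of $W$, as $P$ dictates. The one exception is the region of $j$ in the second case. There we insert all vertices of $W$ at a common point of the $j$-th gaps of $U$. A clique that meets both $U$ and $W$ must have pattern $P$.
\end{proof}

Let $g(S)$ be the maximum size of an admissible $S$-split matching, and let $h(S)$ be the maximum size of an admissible $S$-cluster. Both are finite by Ramsey's theorem. Theorem~\ref{thm:off} concerns $g(\emptyset)$. Note that $h([r-1])=1$. By Lemma~\ref{lem:basic}, $h(S)$ depends only on the $m_P$ with $P\in\cP_T$ for some $T\supsetneq S$.

\begin{lemma}\label{lem:gh}
We have $g(S)=\mu(S)h(S)$.
\end{lemma}

\begin{proof}
Let $M$ be admissible and $S$-split. We use the labelling from Mirsky's theorem \cite{Mir}. For each $P\in\cP_S$, take the partial order in Lemma~\ref{lem:basic}(ii) or its reverse, and let $\lambda_P(e)\in[m_P]$ be the size of the longest chain ending at $e$. Two edges which form $P$ have different values of $\lambda_P$. So the label vectors $(\lambda_P(e))_{P\in\cP_S}$ partition $M$ into $\mu(S)$ possibly empty $S$-clusters.

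Conversely, start with an admissible $S$-cluster. For each $P\in\cP_S$ in turn, replace the current matching by the $P$-join of $m_P$ copies of itself. The result is admissible and $S$-split.
\end{proof}

\subsection{Families of intervals}
A \emph{$d$-interval} is a union of $d$ nonempty intervals, one on each of $d$ disjoint lines. We need the theorem of Tardos \cite{Tar}, with the transversal divided equally between the lines. (This form is also the case $d=2$ of the proof for separated $d$-intervals in \cite[Section~6]{AKZ}.)

\begin{theorem}[Tardos]\label{thm:tardos}
If a finite family of $2$-intervals has no $p+1$ pairwise disjoint members, then one can choose $p$ points on each line so that every member contains a chosen point.
\end{theorem}

Finitely many half-open intervals can be shrunk to closed ones without changing which pairs intersect, so we may apply this to half-open intervals. The next lemma is a slightly sharpened form of a counting argument of Alon \cite{Alo}; a similar argument appears in \cite{SZ}.

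\begin{lemma}\label{lem:count}
Consider a family of $n$ $d$-intervals with no $p+1$ pairwise disjoint members. Suppose that each point of the $i$-th line lies in at most $\Delta_i$ members, and put $\Delta=\Delta_1+\dots+\Delta_d$. Then $n\le2p\Delta$. If $p=1$ and $d=3$ then $n\le11\Delta/6$.
\end{lemma}

\begin{proof}
We may assume that $1\le\Delta_i\le n$. Order the intervals on line $i$ by left endpoint. The $u$-th one intersects at most $\min(u,\Delta_i)-1$ earlier ones. So the number of ordered pairs of members (not necessarily distinct) which intersect on line $i$ is at most
\[
n+2n(\Delta_i-1)-\Delta_i(\Delta_i-1)\le2n\Delta_i-\Delta_i^2.
\]
By Tur\'an's theorem, at least $n^2/p$ ordered pairs intersect. Hence $n^2/p\le2n\Delta-\Delta^2/d$, and so $n\le2p\Delta$. If $p=1$ and $d=3$, then $n\le2\Delta-\Delta^2/(3n)\le2\Delta-\Delta/6$.
\end{proof}

\section{Lower bounds on Ramsey parameters}\label{sec:lower}

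In this section we show that admissible matchings cannot be too large. The target values for $g$ and $h$ are defined recursively by
\[
H([r-1])=1,\qquad H(S)=\sum_{j\notin S}G(S+j)\quad(S\ne[r-1]),\qquad G(S)=\mu(S)H(S).
\]
Then $G(\emptyset)=\Sigma(\bm)$, and we aim to prove $h(S)\le H(S)$ by downward induction. Call $S$ \emph{ready} if $g(T)\le G(T)$ for all $T\supsetneq S$. Supersets of a ready set are ready.

The induction step would be immediate if, in every $S$-cluster, one could choose a point $z_X$ for each zone $X$ so that every edge $e$ has $z_X\in I_X(e)$ for some $X$. With three or more zones such points need not exist (see \cite{BGS}). In Section~\ref{sec:helly} we choose points which miss only a few edges, and in Section~\ref{sec:key} we find a saving that outweighs them. Both amounts are measured in multiples of
\[
E(S)=\sum_{\{j,k\}}G(S+j+k),
\]
where the sum is over unordered pairs $j,k\notin S$ lying in different zones of $S$.

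\subsection{Splitting a cluster}\label{sec:helly}
Put $t_0=t_1=0$, $t_2=22/3$, and $t_s=8s$ for $s\ge3$. The next proof uses a sweep, in the spirit of Gy\'arf\'as and Lehel \cite{GL}.

\begin{lemma}\label{lem:helly}
Let $S\ne[r-1]$ be ready and let $s=|S|$. Every admissible $S$-cluster $M$ can be partitioned into a set $R$ and $(S+j)$-split matchings $M_j$ (for $j\notin S$), with $|R|\le t_sE(S)$. If $S$ has at most two zones, we can take $R=\emptyset$.
\end{lemma}

\begin{proof}
Let $d\le s+1$ be the number of zones. We view each edge $e$ as the $d$-interval formed by the $I_X(e)$; these $d$-intervals pairwise intersect. We will choose a point $z_X$ for each zone $X$, and let $R$ be the set of edges $e$ with $z_X\notin I_X(e)$ for all $X$. Every other edge has $z_X\in I_j(e)$ for some $X$ and some $j\in X$, and we put it in one such $M_j$. For $d\le2$, Helly's theorem or Theorem~\ref{thm:tardos} gives $R=\emptyset$. So assume that $d\ge3$.

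Fix a zone $X$. Call a set of $d$ edges \emph{scattered} if no two of them meet in a zone other than $X$. If there is no scattered set, choose $z_X$ to the right of all vertices. Otherwise let $b$ be minimal such that some scattered set $D$ has $I_X(e)\subseteq(-\infty,b)$ for all $e\in D$, and choose $z_X<b$ with no vertex in $[z_X,b)$. Call $e\in R$ \emph{left} or \emph{right} according to the side of $z_X$ on which $I_X(e)$ lies.

By the choice of $z_X$, there is no scattered set of left edges. A right edge $f$ meets no member of $D$ in $X$, so it meets two of the $d$ members in the same zone $Y\ne X$. The intervals $I_Y(e)$ with $e\in D$ are disjoint, so $I_Y(f)$ contains the left endpoint of one of the last $d-1$ of them. Thus the right edges are pierced by $d-1$ points in each zone $Y\ne X$.

For a point $z$, let $R_z=\{e\in R:z\in I_X(e)\}$. The edges of $R_z$ are all left or all right. For $Y\ne X$, any given point lies in $I_Y(e)$ for at most
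\[
\Delta_{XY}=\sum_{j\in X,\,k\in Y}G(S+j+k)
\]
edges $e\in R_z$. Indeed, the edges with given points in their $j$-th and $k$-th gaps form an $(S+j+k)$-split matching. If the edges of $R_z$ are right, it follows that $|R_z|\le(d-1)\sum_{Y\ne X}\Delta_{XY}$. If they are left, then Lemma~\ref{lem:count}, applied to the zones other than $X$ with $p=d-1$, gives $|R_z|\le2(d-1)\sum_{Y\ne X}\Delta_{XY}$. When $d=3$, Theorem~\ref{thm:tardos} with $p=2$ improves the latter bound to $2\sum_{Y\ne X}\Delta_{XY}$.

Now apply Lemma~\ref{lem:count} to $R$, with $p=1$ and all $d$ zones. Since $\sum_X\sum_{Y\ne X}\Delta_{XY}=2E(S)$, we can take $\Delta=4(d-1)E(S)$ in general and $\Delta=4E(S)$ for $d=3$. So $|R|\le8(d-1)E(S)$ in general, and $|R|\le\frac{22}3E(S)$ for $d=3$.
\end{proof}

\subsection{The key lemma}\label{sec:key}
The matchings $M_j$ in Lemma~\ref{lem:helly} cannot all be as large as possible. Roughly speaking, the innermost edges of $M_j$ have no room left to cover anything, and neither do those of $M_k$. If $j$ and $k$ lie in different zones, this forces the two families to overlap in both zones, so that they compete for the same space.

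\begin{lemma}\label{lem:key}
Suppose that $m_P\ge m$ for all $P$. Let $S$ be ready, with $s=|S|\le r-3$, and suppose that $a:=m^{2^s}\ge5$. Then
\[
h(S)\le\sum_{j\notin S}\Big[(\mu(S+j)-a)\,h(S+j)+aH(S+j)+a\,t_{s+1}E(S+j)\Big]-\Big(a-8-\frac8a-t_s\Big)E(S).
\]
\end{lemma}

\begin{proof}
Let $M$ be an admissible $S$-cluster, partitioned into $R$ and the $M_j$ as in Lemma~\ref{lem:helly}. Divide each $M_j$ into $\mu(S+j)$ possibly empty $(S+j)$-clusters by the labelling in Lemma~\ref{lem:gh}. For $P\in\cN_{S,j}$ we direct the order so that each edge of a chain $j$-covers the next one.

Since $|\cP_{S+j}\setminus\cN_{S,j}|=2^s$, at least $a$ label vectors have $\lambda_P=m_P$ for all $P\in\cN_{S,j}$. Choose $a$ of them, and let $C_{j,1},\dots,C_{j,a}$ be the corresponding clusters. Then
\begin{equation}\label{eq:inner}
\text{no edge of $C_{j,1}\cup\dots\cup C_{j,a}$ $j$-covers an edge of $M$.}
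\end{equation}
Indeed, if such an edge $j$-covered $f$ with pattern $P$, then by Lemma~\ref{lem:basic}(iii) we could add $f$ to a $P$-clique of size $m_P$.

Apply Lemma~\ref{lem:helly} to each $C_{j,u}$. Apart from at most $t_{s+1}E(S+j)$ edges, it is partitioned into $(S+j+k)$-split matchings $C_{j,u,k}$, for $k\notin S+j$. Put $A_{jk}=\bigcup_{u=1}^aC_{j,u,k}$. We have
\begin{equation}\label{eq:total}
|M|\le t_sE(S)+\sum_{j\notin S}\Big[(\mu(S+j)-a)\,h(S+j)+a\,t_{s+1}E(S+j)+\sum_{k\notin S+j}|A_{jk}|\Big].
\end{equation}
The trivial bound is $|A_{jk}|\le aG(S+j+k)$. For pairs in different zones we can save almost a half.

\begin{claim}\label{claim}
If $j$ and $k$ lie in different zones of $S$, then $|A_{jk}|+|A_{kj}|\le(a+8+8/a)\,G(S+j+k)$.
\end{claim}

Using the claim for these pairs and the trivial bound for the others, we get
\[
\sum_{j\notin S}\sum_{k\notin S+j}|A_{jk}|\le a\sum_{j\notin S}H(S+j)-(a-8-8/a)E(S).
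\]
Substituting this in \eqref{eq:total} proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
Let $X\ni j$ and $Y\ni k$ be the two zones. Write $T=S+j+k$, $c=G(T)$, $A=A_{jk}$ and $B=A_{kj}$. Then $A$ is $(S+j)$-split, $B$ is $(S+k)$-split, and each is a union of $a$ matchings that are $T$-split. Call a pair $(e,f)\in A\times B$ \emph{tangled} if a $T$-piece of $e$ intersects a $T$-piece of $f$.

\medskip\noindent\emph{Step 1: few pairs are tangled.}
In a tangled pair, the left endpoint of a $T$-piece of one edge lies in the $i$-th gap of the other edge, for some $i\notin T$. Fix $e\in A$ and $i\notin T$. The $i$-th gaps of all edges lie in a single region of $S$, and this region contains at most two $T$-pieces of $e$. A given point lies in $I_i(f)$ for at most $aG(T+i)$ edges $f\in B$. So the number of $f\in B$ for which some gap $I_i(f)$ with $i\notin T$ contains the left endpoint of a $T$-piece of $e$ is at most
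\[
2a\sum_{i\notin T}G(T+i)\le\frac{2ac}{\mu(T)}\le\frac{2c}{a^3}=:w,
\]
where we used $\mu(T)\ge m^{2^{s+2}}=a^4$. The same holds with $A$ and $B$ exchanged. Hence, for any $A'\subseteq A$ and $B'\subseteq B$, at most $w(|A'|+|B'|)$ pairs in $A'\times B'$ are tangled.

\medskip\noindent\emph{Step 2: untangled pairs.}
Let $(e,f)$ be untangled, with $I_k(e)\cap I_k(f)=\emptyset$. We show that $I_j(f)$ contains $e[j]$ or $e[j+1]$.

As their $T$-pieces are disjoint, $e$ and $f$ meet in no zone other than $X$ and $Y$. For the same reason, they meet in $Y$ only if their $k$-th gaps intersect, and in $X$ only if their $j$-th gaps intersect. Since $M$ is a cluster, they meet in $X$ alone, and $I_j(e)\cap I_j(f)\ne\emptyset$. Suppose that $I_j(f)$ contains neither $e[j]$ nor $e[j+1]$. Then $I_j(f)\subseteq I_j(e)$. No $T$-piece of $f$ contains a vertex of $e$, so in fact $I_X(f)\subseteq I_j(e)$. Thus $e$ $j$-covers $f$, contradicting \eqref{eq:inner}.

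The edges of $B$ whose $j$-th gaps contain a given point form a $T$-split matching. So each $e\in A$ is in at most $2c$ untangled pairs with disjoint $k$-th gaps.

\medskip\noindent\emph{Step 3: no large separated sets.}
Put $\eta=c/a$, so that $\eta>w$. Suppose that $A'\subseteq A$ and $B'\subseteq B$, and that every pair in $A'\times B'$ has disjoint $k$-th gaps. We show that $|A'|\le\eta$ or $|B'|\le2c+\eta$.

Steps 1 and 2 give $|A'||B'|\le2c|A'|+w(|A'|+|B'|)$, that is,
\[
(|A'|-w)(|B'|-2c-w)\le w(2c+w).
\]
If $|A'|>\eta$ and $|B'|>2c+\eta$, we obtain $\eta^2<2w(c+\eta)$. This says that $a<4+4/a$, which is false for $a\ge5$.

\medskip\noindent\emph{Step 4: merging.}
We now delete at most $2c+2\eta$ edges so as to destroy all pairs $(e,f)\in A\times B$ with $I_k(f)$ to the left of $I_k(e)$. If $|A|\le\eta$, delete all of $A$. Otherwise, let $A'$ consist of the $\lfloor\eta\rfloor+1$ edges of $A$ with the largest values of $e[k]$, and let $e^*\in A'$ have the smallest value among these. Let $B'$ be the set of $f\in B$ with $I_k(f)$ to the left of $I_k(e^*)$. Step 3 gives $|B'|\le2c+\eta$, and it suffices to delete $B'$ and $A'\setminus\{e^*\}$.

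By symmetry we can do the same with ``right'' in place of ``left'', and with the roles of $(A,j)$ and $(B,k)$ exchanged. So after at most $8c+8c/a$ deletions, every remaining pair in $A\times B$ has intersecting $j$-th gaps and intersecting $k$-th gaps. For each $u\in[a]$, what remains of $C_{j,u,k}\cup C_{k,u,j}$ is then $T$-split, and so has at most $c$ edges. Therefore $|A|+|B|\le ac+8c+8c/a$.
\end{proof}

\subsection{Proofs of the upper estimates in Theorems~\ref{thm:off} and~\ref{thm:second}}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{thm:off}]
We prove by downward induction on $s=|S|$ that
\begin{equation}\label{eq:ind}
h(S)\le H(S),\qquad\text{and moreover}\qquad h(S)\le H(S)-t_sE(S)\quad\text{if }s\ge3.
\end{equation}
By Lemma~\ref{lem:gh} this gives $g(S)\le G(S)$. In particular, $S$ is ready at each step, and the case $S=\emptyset$ is the desired estimate.

If $s\ge r-2$ then $E(S)=0$, and \eqref{eq:ind} is trivial or follows from Lemma~\ref{lem:helly}. If $s\le1$ then $t_s=0$, and it again follows from Lemma~\ref{lem:helly}. So let $2\le s\le r-3$, and apply Lemma~\ref{lem:key} with $a=m^{2^s}\ge16$. By induction, $h(S+j)\le H(S+j)-t_{s+1}E(S+j)$. Since $\mu(S+j)\ge a^2\ge2a$, the $j$-th bracket in Lemma~\ref{lem:key} is at most
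\[
\mu(S+j)H(S+j)-(\mu(S+j)-2a)\,t_{s+1}E(S+j)\le G(S+j).
\]
Hence $h(S)\le H(S)-(a-8-8/a-t_s)E(S)$. For $s=2$ the coefficient of $E(S)$ being subtracted is at least $16-8-\frac12-\frac{22}3>0$. For $s\ge3$ it is at least $t_s$, because $a\ge2^{2^s}\ge16s+9$.
\end{proof}

When every $m_P$ equals $m$, the value of $G(S)$ depends only on $s=|S|$, and equals
\[
G_s:=(r-1-s)!\,m^{2^r-2^s}.
\]
For $r\ge4$ we record that
\begin{equation}\label{eq:diag}
m^3(r-1)(r-2)G_2=G_0,\qquad m^3\binom{r-1}3G_3=\frac{G_0}{6m^4}.
\end{equation}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{thm:second}]
For $m=2$ this follows from the bound $F_r(m)\le G_0$ just proved, so let $m\ge3$. Lemmas~\ref{lem:gh} and~\ref{lem:helly} give $F_r(m)\le m^3\sum_ih(\{i\})$. By Lemma~\ref{lem:key} with $a=m^2$, together with \eqref{eq:ind},
\[
h(\{i\})\le H(\{i\})+\frac{22}3m^2\sum_{j\ne i}E(\{i,j\})-(m^2-9)E(\{i\}).
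\]
We have $m^3\sum_iH(\{i\})=G_0$. Each $3$-subset of $[r-1]$ contributes to $E(\{i\})$ exactly when $i$ is its middle element, so $\sum_iE(\{i\})=\binom{r-1}3G_3$. Also $\sum_i\sum_{j\ne i}E(\{i,j\})\le\frac12(r-1)!\,m^{2^r-16}=G_0/(2m^{15})$. Using \eqref{eq:diag}, we conclude that
\[
\frac{F_r(m)}{G_0}\le1+\frac{11}{3m^{10}}-\frac{m^2-9}{6m^4}\le1-\frac1{6m^2}+\frac2{m^4}.\qedhere
\]
\end{proof}

\subsection{An exact bound for uniformity four}
For $r=4$, the only set with two zones is $\{2\}$, and we can compute the saving exactly. The second half of the proof treats several patterns with one partial order, an idea that comes from \cite{AJKS}.

\begin{lemma}\label{lem:four}
If $r=4$ and every $m_P$ equals $m$, then $h(\{2\})\le2m^{12}-m^{10}$.
\end{lemma}

\begin{proof}
Let $M$ be an admissible $\{2\}$-cluster. For $j\in\{1,3\}$, let $O_j$ be the set of edges which $j$-cover some edge of $M$. Note that $g([3])=m^8$, so $h(\{1,2\})\le m^8$.

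First, $O_1$ is $\{1,2\}$-split. Suppose otherwise that $e,e'\in O_1$ have disjoint first gaps, and that they $1$-cover $f$ and $f'$ respectively. Then each of $I_3(e')$ and $I_3(f')$ must intersect both of the disjoint intervals $I_3(e)$ and $I_3(f)$. So $I_3(e')$ intersects $I_3(f')$, a contradiction.

For the two patterns $P\in\cN_{\{2\},1}$, label $e\in O_1$ by the size of the largest $P$-clique of $M$ in which $e$ $1$-covers all the other edges. These two labels are not both equal to $1$. For the other two patterns in $\cP_{\{1,2\}}$, label $O_1$ as in Lemma~\ref{lem:gh}. This partitions $O_1$ into $(m^2-1)m^2$ clusters for the set $\{1,2\}$. Hence $|O_1|\le m^{12}-m^{10}$, and by symmetry the same holds for $O_3$.

Let $K=M\setminus(O_1\cup O_3)$. Consider $e,f\in K$ with $e[1]<f[1]$ such that $\{e,f\}$ is not $[3]$-split. Their $j$-th gaps are disjoint for exactly one $j\in\{1,3\}$, which we call the \emph{type} of the pair. For the other index, neither gap contains the other, by the definition of $K$. It follows that $e[2]<f[2]$, and that $f[3]-e[3]$ and $f[4]-e[4]$ have the same sign $\sigma$. We then write $e\prec_\sigma f$. The type and $\sigma$ determine the pattern of $e,f$, and this pattern is collectable.

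If $e\prec_\sigma f\prec_\sigma e'$, then each vertex moves monotonically along the sequence $e,f,e'$. So the $j$-th gaps of $e,e'$ are disjoint whenever those of $e,f$ or those of $f,e'$ are. Thus $\prec_\sigma$ is transitive, and every pair in a chain has the same type as the pair of its first and last edges. Chains are therefore cliques, and have size at most $m$. Labelling by longest chains in $\prec_+$ and $\prec_-$ partitions $K$ into $m^2$ matchings that are $[3]$-split. Hence $|K|\le m^{10}$, and $|M|\le2(m^{12}-m^{10})+m^{10}$.
\end{proof}

\section{Upper bounds on Ramsey parameters}\label{sec:upper}

In this section we construct large admissible matchings. We need to combine $(S+j)$-split matchings, for different $j$, into one $S$-cluster without creating large cliques. Within a zone this can be done with no loss. Across zones we use nested patterns.

\subsection{Two ways to combine matchings}

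\begin{lemma}\label{lem:stagger}
Let $X$ be a zone of $S$, and let $U_j$ be an $(S+j)$-split matching for each $j\in X$. These matchings can be interleaved so that their union is an $S$-cluster, edges from different $U_j$ form non-collectable patterns, and some point lies in $I_j(e)$ for all $j\in X$ and $e\in U_j$.
\end{lemma}

\begin{proof}
Write $X=\{p,\dots,q\}$. Merge the matchings region by region, placing them one after another in each region other than that of $X$. In the region of $X$, a common point of the $j$-th gaps divides the vertices of $U_j$ into a left part $V_j^-$ and a right part $V_j^+$. Arrange these parts in the order
\[
V_q^-<V_{q-1}^-<\dots<V_p^-<V_q^+<V_{q-1}^+<\dots<V_p^+.
\]
Any point between the left parts and the right parts is the required common point, so the union is an $S$-cluster. Let $e\in U_j$ and $f\in U_k$, where $j>k$. In the region of $X$, their word begins with $\rA^{j-p+1}\rB^{k-p+1}\rA$. If their pattern were collectable, a block would start at the beginning of this region. That is impossible, as $k<j$.
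\end{proof}

Call an $S$-cluster \emph{flat} if it contains no pattern from $\bigcup_{j\notin S}\cN_{S,j}$. Let $h_0(S)$ be the maximum size of an admissible flat $S$-cluster, and put $\nu(S,j)=\prod_{P\in\cN_{S,j}}m_P$. Apply Lemma~\ref{lem:gh} with the parameters on $\cN_{S,j}$ lowered to $1$. This gives an admissible $(S+j)$-split matching $Z_j$ which contains no pattern from $\cN_{S,j}$ and has size
\[
|Z_j|=g(S+j)/\nu(S,j).
\]
By Lemma~\ref{lem:basic}(i), $Z_j$ is a flat $S$-cluster.

\begin{lemma}\label{lem:wrap}
For $S\ne[r-1]$ we have
\[
h(S)\ge h_0(S)+\sum_{j\notin S}\Big(1-\frac1{\nu(S,j)}\Big)g(S+j).
\]
\end{lemma}

\begin{proof}
Start with a largest admissible flat $S$-cluster $W$, and enlarge it for each $j\notin S$ in turn, as follows. List $\cN_{S,j}$ as $P_1,\dots,P_q$. Put $U_0=Z_j$, and let $U_i$ be the $P_i$-join of $m_{P_i}$ copies of $U_{i-1}$, formed as $(S+j)$-split matchings. Each $U_i$ is admissible and contains none of $P_{i+1},\dots,P_q$. Also $|U_q|=g(S+j)$. Now, for $i=1,\dots,q$, repeat the following $m_{P_i}-1$ times: replace $W$ by the $P_i$-join of a copy of $U_{i-1}$ with $W$, using the second case of Lemma~\ref{lem:join}.

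Before the joins for $P_i$, the matching $W$ does not contain $P_i$. Indeed, the starting cluster is flat, the earlier joins used other patterns, the matchings $U_0,\dots,U_{i-1}$ avoid $P_i$, and an $(S+k)$-split matching with $k\ne j$ contains no pattern of $\cP_{S+j}$. So after these joins $L_{P_i}(W)\le m_{P_i}$. By Lemma~\ref{lem:join}, $W$ stays admissible throughout. It also stays an $S$-cluster, since no pattern in $\cP_S$ is created. The number of edges added for $j$ is
\[
\sum_{i=1}^q(m_{P_i}-1)|U_{i-1}|=|U_q|-|U_0|=g(S+j)-g(S+j)/\nu(S,j).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
For every zone $X$ of $S$,
\[
h(S)\ge\sum_{j\notin S}g(S+j)-\sum_{j\notin S\cup X}\frac{g(S+j)}{\nu(S,j)}.
\]
If $S$ has exactly one zone, then $h(S)=\sum_{j\notin S}g(S+j)$.
\end{corollary}

\begin{proof}
Applying Lemma~\ref{lem:stagger} to the $Z_j$ with $j\in X$ gives $h_0(S)\ge\sum_{j\in X}|Z_j|$, and the inequality follows from Lemma~\ref{lem:wrap}. If there is only one zone, then by Helly's theorem every $S$-cluster is a union of $(S+j)$-split matchings, one for each $j\notin S$. This gives the reverse inequality.
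\end{proof}

\subsection{Proofs of Theorems~\ref{thm:off} and~\ref{thm:exact}}

\begin{proof}[Proof of the lower estimate in Theorem~\ref{thm:off}]
Let $S\ne[r-1]$ and $s=|S|$, so that $\nu(S,j)\ge m^{2^s}$. Apply Corollary~\ref{cor} to a zone $X$ that maximises $\sum_{j\in X}g(S+j)$. There is one zone if $s=0$, and there are at most two if $s=1$. With Lemma~\ref{lem:gh} we get
\[
g(S)\ge(1-\varepsilon_s)\,\mu(S)\sum_{j\notin S}g(S+j),\qquad\text{where }\ \varepsilon_0=0,\quad\varepsilon_1=\frac1{2m^2},\quad\varepsilon_s=m^{-2^s}\ \ (s\ge2).
\]
By downward induction, $g(S)\ge(1-\sum_{t\ge s}\varepsilon_t)G(S)$ for all $S$. In particular,
\begin{equation}\label{eq:deep}
g(S)\ge\Big(1-\frac1{m^{2^s}-1}\Big)G(S)\qquad\text{for }s\ge2,
\end{equation}
and $g(\emptyset)\ge\big(1-\frac1{2m^2}-\frac1{m^4-1}\big)\Sigma(\bm)\ge(1-m^{-2})\Sigma(\bm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
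Let every $m_P$ equal $m$. We use Lemma~\ref{lem:gh} and Corollary~\ref{cor} throughout. For $r=3$, every proper subset of $[2]$ has one zone. So $g([2])=m^4$, $g(\{1\})=g(\{2\})=m^6$ and $F_3(m)=g(\emptyset)=2m^7$.

For $r=4$, every proper subset of $[3]$ other than $\{2\}$ has one zone. So $g(S)=m^{12}$ for $|S|=2$, and $g(\{1\})=g(\{3\})=2m^{14}$. Corollary~\ref{cor} gives $h(\{2\})\ge2m^{12}-m^{10}$, which matches Lemma~\ref{lem:four}. Hence $g(\{2\})=2m^{14}-m^{12}$, and $F_4(m)=m(6m^{14}-m^{12})$.
\end{proof}

\subsection{The second-order term}
To finish, we need larger flat clusters for the sets $S=\{i\}$. We obtain them by nesting two families inside each other, one way round in each region.

\begin{proof}[Proof of the lower estimate in Theorem~\ref{thm:second}]
Let every $m_P$ equal $m$. Fix $i\in[r-1]$ and put $S=\{i\}$. For $j<i<k$ in $[r-1]$, let
\[
Q_{jk}=\rA^j\rB^j\,|\,\rB^{i-j}\rA^{i-j}\,|\,\rB^{k-i}\rA^{k-i}\,|\,\rA^{r-k}\rB^{r-k}\in\cP_{\{j,i,k\}}.
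\]
Define two parameter vectors $\bm'$ and $\bm''$ as follows. Both equal $1$ on $\bigcup_{j\ne i}\cN_{S,j}$. On each $Q_{jk}$, the first equals $m-1$ and the second equals $1$. On all other patterns both equal $m$. Write $g'$ and $g''$ for the corresponding versions of $g$.

For $j<i$, take an $\bm'$-admissible $(S+j)$-split matching $U_j$ of size $g'(S+j)$. For $k>i$, take an $\bm''$-admissible $(S+k)$-split matching $V_k$ of size $g''(S+k)$. Combine the $U_j$ by Lemma~\ref{lem:stagger} into an $\bm'$-admissible $S$-cluster $U$, with common point $x$ in the first region. Likewise combine the $V_k$ into an $\bm''$-admissible $S$-cluster $V$, with common point $y$ in the second region. (One of $U,V$ is empty if $i\in\{1,r-1\}$.)

Now merge $U$ and $V$. In the first region insert all vertices of $V$ at $x$, and in the second insert all vertices of $U$ at $y$. Every $e\in U_j$ and $f\in V_k$ then form $Q_{jk}$. So a clique that meets both $U$ and $V$ is a $Q_{jk}$-clique for some $j,k$, and has size at most $(m-1)+1$. Thus $U\cup V$ is an admissible flat $S$-cluster, and
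\begin{equation}\label{eq:flat}
h_0(\{i\})\ge\sum_{j<i}g'(\{i,j\})+\sum_{k>i}g''(\{i,k\}).
\end{equation}

Let $g^*$ be $g'$ or $g''$, and let $j\ne i$. Two of the four patterns in $\cP_{\{i,j\}}$ have parameter $m$, and the other two have parameter $1$. For $k\notin\{i,j\}$, at least three of the four patterns in $\cN_{\{i,j\},k}$ have parameter $m$. So Lemmas~\ref{lem:gh} and~\ref{lem:wrap} give
\[
g^*(\{i,j\})\ge m^2(1-m^{-3})\sum_{k\notin\{i,j\}}g^*(\{i,j,k\}).
\]
Consider a $3$-element set $T\ni i$. The value of $h(T)$ is the same for $\bm$, $\bm'$ and $\bm''$. By Lemma~\ref{lem:gh}, if $i$ is the middle element of $T$ then $g'(T)+g''(T)=g(T)$, and otherwise $g'(T)=g''(T)=g(T)$. So when we substitute the last display into \eqref{eq:flat} and sum over $i$, each $g(T)$ is counted $2+1+2=5$ times. By \eqref{eq:diag} and \eqref{eq:deep},
\[
m^3\sum_ih_0(\{i\})\ge\frac5{6m^2}\Big(1-\frac1{m^3}\Big)\Big(1-\frac1{m^8-1}\Big)G_0\ge\Big(\frac5{6m^2}-\frac1{m^4}\Big)G_0.
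\]
The same two formulas give
\[
m^3(1-m^{-2})\sum_i\sum_{j\ne i}g(\{i,j\})\ge\Big(1-\frac1{m^2}\Big)\Big(1-\frac1{m^4-1}\Big)G_0\ge\Big(1-\frac1{m^2}-\frac1{m^4}\Big)G_0.
\]
Finally, $F_r(m)=m^3\sum_ih(\{i\})$ by Lemma~\ref{lem:gh} and Corollary~\ref{cor}. By Lemma~\ref{lem:wrap}, this is at least the sum of the left-hand sides of the last two displays. Hence $F_r(m)\ge\big(1-\frac1{6m^2}-\frac2{m^4}\big)G_0$.
\end{proof}

\end{document}
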